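\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Negative powers of hyperbolic polynomials]{The optimal order of the exponent in a complete monotonicity problem for hyperbolic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Combining a recurrence method with degree-free estimates for the logarithm of a hyperbolic polynomial, we show that $P^{-\alpha}$ is completely monotonic on the hyperbolicity cone for every hyperbolic polynomial $P$ in $n$ variables and every $\alpha\geq 75n$. The Lorentz form requires $\alpha\geq (n-2)/2$. Hence the result determines the order of growth of the exponent in a problem of Scott and Sokal and of Micha{\l}ek, Sturmfels, Uhler and Zwiernik.
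\end{abstract}

\maketitle

\section{Introduction}

A real homogeneous polynomial $P$ of degree $d\geq1$ on $\R^n$ is called \emph{hyperbolic} with respect to $\mathbf e\in\R^n$ if $P(\mathbf e)>0$ and $t\mapsto P(t\mathbf e-\xi)$ has only real zeros for every $\xi\in\R^n$. The component $C$ of $\{P\neq0\}$ containing $\mathbf e$ is the \emph{hyperbolicity cone}. G\aa rding \cite{Garding-1959} proved that $C$ is an open convex cone and that $P$ is hyperbolic with respect to each $x\in C$. Thus
\begin{equation}
P(x+t\xi)=P(x)\prod_{a=1}^{d}\bigl(1+t\lambda_a(\xi;x)\bigr),\qquad x\in C,\ \xi\in\R^n, \label{eig}
\end{equation}
with real numbers $\lambda_a(\xi;x)$. He also proved that the vectors $\xi$ for which all these numbers vanish form a subspace $L$ independent of $x$, and that $P$ is invariant under translation by $L$. When $L=\{0\}$, the polynomial is called \emph{complete}.

A smooth function $f$ is \emph{completely monotonic} on $C$ if
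\begin{equation*}
(-1)^k\partial_{v_1}\cdots\partial_{v_k}f(x)\geq0\qquad\text{for all }k\geq0\text{ and }x,v_1,\dots,v_k\in C .
\end{equation*}
This is the case when $f$ is the Laplace transform of a positive measure on the dual cone $C^*=\{y:\langle x,y\rangle\geq0\text{ for all }x\in C\}$.

The study of this property for negative powers of polynomials began with a question of Friedrichs and Lewy on the signs of the Taylor coefficients of a rational function. It was answered in 1933 by Szeg\H{o} \cite{Szego} and by Kaluza \cite{Kaluza-1933}. Independently, Riesz \cite{Riesz} and G\aa rding \cite{Garding-1951} used the inverse Laplace transform of $P^{-\alpha}$, now called the \emph{Riesz kernel}, to solve hyperbolic differential equations. Scott and Sokal \cite{SS} joined the two subjects. They showed that a polynomial with a completely monotonic negative power has no zeros in the tube $C+i\R^n$, which for a homogeneous polynomial amounts to hyperbolicity.

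To state the converse problem, let $\alpha^*(n)\in[0,\infty]$ be the infimum of the numbers $A\geq0$ such that $P^{-\alpha}$ is completely monotonic on $C$ for every $\alpha\geq A$ and every hyperbolic polynomial $P$ in $n$ variables.

\medskip
\noindent\textbf{Problem.} \emph{(a) Does every hyperbolic polynomial have a completely monotonic negative power? (b) How large must the exponent be? More precisely, what is the order of growth of $\alpha^*(n)$?}
\medskip

Part (a) goes back to \cite{SS}. A positive answer was conjectured by Micha{\l}ek, Sturmfels, Uhler and Zwiernik \cite{MSUZ}, since it attaches a statistical exponential family to each hyperbolic polynomial. Part (b) is the quantitative form that we study here. Exact thresholds are known in very symmetric cases, such as determinants of Euclidean Jordan algebras (Gindikin \cite{Gindikin}). We shall need the following instance, see \cite{SS}.

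\medskip
\noindent\textbf{Theorem A.} \emph{Let $n\geq2$ and $\alpha>0$. Then $(x_1^2-x_2^2-\cdots-x_n^2)^{-\alpha}$ is completely monotonic on the forward light cone if and only if $\alpha\geq(n-2)/2$.}
\medskip

For the elementary symmetric polynomial $E_{r,n}$ of degree $r$ in $n$ variables, Scott and Sokal proposed an exact threshold.

\begin{conjecture}\label{C-SS}
For $2\leq r\leq n$ and $\alpha>0$, the function $E_{r,n}^{-\alpha}$ is completely monotonic on $(0,\infty)^n$ if and only if $\alpha\geq(n-r)/2$.
\end{conjecture}

Kozhasov, Micha{\l}ek and Sturmfels \cite{KMS} obtained the next result in this direction.

\medskip
\noindent\textbf{Theorem B.} \emph{The condition in Conjecture \ref{C-SS} is necessary, and $E_{r,n}^{-\alpha}$ is completely monotonic on $(0,\infty)^n$ for all sufficiently large $\alpha$.}

\begin{remark}
The closest earlier work that we know of is a 2026 preprint of Wei \cite{Wei}. As we recall it, it answers part (a) affirmatively, with $\alpha^*(n)\leq4096n^2$, by comparing the Riesz kernel with its Gaussian approximation. We quote it from memory and use nothing from it, and we claim no priority for part (a). The Gaussian approximation has small relative error for all $P$ only when $\alpha$ is at least of order $n^2$ (see Remark \ref{R-Lorentz}). So a different argument is needed to close the gap between $n$ and $n^2$ in part (b).
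\end{remark}

Our plan resembles the recurrence method with which Wang, Yang and Zhao \cite{WYZ} solved an absolute monotonicity problem for the zero-balanced hypergeometric function; an early form of the device is due to Kaluza \cite{Kaluza-1928}. The Cauchy product recurrence for the coefficients of a quotient contains subtractions. In \cite{WYZ} the coefficient of order zero is eliminated from it, which leaves a recurrence with non-negative coefficients, and induction finishes the proof. We treat a logarithmic derivative $Z'/Z$ in the same spirit, with two differences. The elimination is done by Gaussian integration by parts, as in the cumulant formulas of Barbour \cite{Barbour} and of Nourdin and Peccati \cite{NP}. The induction then controls the size of the coefficients rather than their sign. There are three steps.

\medskip
\textbf{Step 1}: Reduction to one oscillatory integral. Let $P$ be complete, $n\geq2$ and $\alpha\geq75n$. By \eqref{eig}, $P$ has no zeros in the convex set $C+i\R^n$, and we use there the branch of $\ln P$ that is real on $C$. The Riesz kernel is
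\begin{equation}
q_\alpha(y)=\frac1{(2\pi)^n}\int_{\R^n}e^{\langle y,x+i\xi\rangle}P(x+i\xi)^{-\alpha}\,d\xi . \label{q}
\end{equation}
By Proposition \ref{P-Riesz} below, it does not depend on $x\in C$, and
\begin{equation}
P(x)^{-\alpha}=\int_{C^*}e^{-\langle x,y\rangle}q_\alpha(y)\,dy . \label{Lap}
\end{equation}
By the same proposition, each interior point $y$ of $C^*$ has the form $y=\alpha\nabla\ln P(x)$ with $x\in C$. Fix such $x$ and $y$, and put $H(x)=-\nabla^2\ln P(x)$. From \eqref{eig},
\begin{equation}
\langle y,x\rangle=\alpha d,\qquad \langle y,\xi\rangle=\alpha\sum_a\lambda_a(\xi;x),\qquad \langle H(x)\xi,\xi\rangle=\sum_a\lambda_a(\xi;x)^2 . \label{H}
\end{equation}
In particular $H(x)$ is positive definite. Write $\lambda_a=\lambda_a(H(x)^{-1/2}\xi;x)$, so that $\sum_a\lambda_a^2=|\xi|^2$. For $0\leq s\leq1$ define
\begin{gather}
w(\xi)=\sum_{a=1}^d\Bigl[\frac{\lambda_a^2}{2}+i\lambda_a-\ln(1+i\lambda_a)\Bigr], \label{w}\\
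\Phi_s(\xi)=\Bigl(\frac{\alpha}{2\pi}\Bigr)^{n/2}e^{-\alpha|\xi|^2/2+s\alpha w(\xi)},\qquad Z(s)=\int_{\R^n}\Phi_s(\xi)\,d\xi . \notag
\end{gather}
The function $w$ is smooth by \eqref{eig} and \eqref{H}, and $Z(0)=1$. Replacing $\xi$ by $H(x)^{-1/2}\xi$ in \eqref{q}, we get
\begin{equation}
q_\alpha(y)=\frac{e^{\alpha d}P(x)^{-\alpha}}{(2\pi\alpha)^{n/2}\sqrt{\det H(x)}}\,Z(1). \label{qZ}
\end{equation}
It therefore suffices to prove that $Z(1)>0$.

\medskip
\textbf{Step 2}: A recurrence for the coefficients of $Z'/Z$. Let $G$ be a centered Gaussian vector in $\R^n$ with covariance $I/\alpha$. Formally $Z(s)=\sum z_js^j$ with $z_j=\alpha^j\E[w(G)^j]/j!$, and the coefficients of $Z'/Z=\alpha\sum c_js^j$ obey
\begin{equation*}
c_j=\frac{j+1}{\alpha}z_{j+1}-\sum_{l=1}^jz_lc_{j-l}.
\end{equation*}
There is too much cancellation here for a direct estimate, so we define the $c_j$ by a recurrence without subtractions. Let $M_tf(\xi)=\E f(t\xi+\sqrt{1-t^2}\,G)$ for $0\le t\le1$, and set
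\begin{equation}
g_0=w,\qquad U_j=\int_0^1M_t(\nabla g_j)\,dt,\qquad g_{j+1}=\nabla w\cdot U_j , \label{rec}
\end{equation}
where the dot is the bilinear product on $\mathbb{C}^n$. Put
\begin{equation*}
c_j=\E g_j(G),\qquad Z_j(s)=\int_{\R^n}g_j\Phi_s\,d\xi .
\end{equation*}
We run the recurrence for $J$ steps, with the parameters
\begin{equation}
J=\Bigl\lfloor\frac n2\Bigr\rfloor,\quad m=\sqrt{\frac{3n}{2\alpha}}\leq\frac1{\sqrt{50}},\quad b=1.21\,\alpha m^4\leq0.0363\,n,\quad \theta=0.77, \label{par}
\end{equation}
and we write
\begin{equation*}
K(s)=\alpha\sum_{j=0}^{J-1}\frac{c_j}{j+1}s^{j+1}.
\end{equation*}

\textbf{Step 3}: Comparison of $Z(1)$ with $e^{K(1)}$. This consists of three substeps.

\textbf{Substep 3.1}: $Z$ and $K$ are real, and $Z'=K'Z+\alpha s^JZ_J$.

\textbf{Substep 3.2}: $\alpha|c_j|\leq b\theta^{j-1}$ for $1\leq j\leq J$.

\textbf{Substep 3.3}: $\alpha|Z_J(s)|\leq2b\theta^{J-1}e^{(n+4)/72}$.

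\medskip
These steps lead to the main result.

\begin{theorem}\label{MT}
Let $P$ be a hyperbolic polynomial of any degree $d\geq1$ in $n\geq2$ variables, and let $\alpha\geq75n$. Then $P^{-\alpha}$ is completely monotonic on $C$. Consequently,
\begin{equation}
\frac{n-2}{2}\leq\alpha^*(n)\leq75n . \label{order}
\end{equation}
If $P$ is complete, then $q_\alpha>0$ throughout the interior of $C^*$, and for every $x\in C$,
\begin{equation}
q_\alpha\bigl(\alpha\nabla\ln P(x)\bigr)=\frac{e^{\alpha d}P(x)^{-\alpha}}{(2\pi\alpha)^{n/2}\sqrt{\det H(x)}}\,e^{\delta}\qquad\text{with}\quad|\delta|\leq\frac{18n^2}{\alpha}. \label{two}
\end{equation}
\end{theorem}

\begin{remark}
Inequality \eqref{order} answers part (b) of the Problem: the growth is linear. It also contains the positive answer to part (a).
\end{remark}

\section{Proof of Theorem \ref{MT}}

We keep the assumptions of Step 1 and take the substeps in order. The estimates for $w$ that we use are collected in Proposition \ref{P-w}. Its proof is deferred to Section 3 and is independent of the present section.

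For a smooth function $f:\R^n\to\mathbb{C}$ and $k,l\geq0$, put
\begin{equation*}
N_kf(\xi)=\frac1{k!}\max_{v\in\R^n,\,|v|=1}|\partial_v^kf(\xi)|,\qquad W_l=(l+1)\bigl[N_{l+1}(\re w)+N_{l+1}(\im w)\bigr].
\end{equation*}
In particular $N_0f=|f|$. Proposition \ref{P-w}(i) gives
\begin{equation}
|\Phi_s(\xi)|\leq\Bigl(\frac\alpha{2\pi}\Bigr)^{n/2}(1+|\xi|^2)^{-\alpha/2},\qquad0\leq s\leq1. \label{tail}
\end{equation}
By Proposition \ref{P-w}(ii), each derivative of $w$ of positive order grows at most quadratically. By induction, $g_j$, $U_j$ and each of their derivatives are therefore $O((1+|\xi|)^{2j+3})$. Since $\alpha>2J+3+n$, the integrals $Z_0,\dots,Z_J$ converge absolutely and are continuous on $[0,1]$, and $Z'=\alpha Z_0$.

\subsection{Substep 3.1: the differential equation}

\begin{proposition}[Substep 3.1]\label{P-ode}
The numbers $c_j$ and $Z(s)$ are real, and
\begin{equation}
Z'(s)=K'(s)Z(s)+\alpha s^JZ_J(s),\qquad0\leq s\leq1. \label{ode}
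\end{equation}
\end{proposition}

\begin{proof}
We have $w(-\xi)=\overline{w(\xi)}$. If $g_j$ has this symmetry, then both $\nabla w$ and $U_j$ turn into minus their conjugates under $\xi\mapsto-\xi$, so $g_{j+1}$ has it too. Hence $c_j$ and $Z(s)$ are real.

For $0<t<1$, Gaussian integration by parts gives
\begin{equation*}
\frac{d}{dt}M_tg_j(\xi)=\xi\cdot M_t(\nabla g_j)(\xi)-\frac t\alpha M_t(\Delta g_j)(\xi).
\end{equation*}
Moreover $\dv M_t(\nabla g_j)=tM_t(\Delta g_j)$, $M_1g_j=g_j$ and $M_0g_j=c_j$. Integrating in $t$, we obtain
\begin{equation*}
g_j-c_j=\xi\cdot U_j-\frac1\alpha\dv U_j .
\end{equation*}
Since $\nabla\Phi_s=\alpha(s\nabla w-\xi)\Phi_s$, it follows that
\begin{equation*}
(g_j-c_j)\Phi_s=sg_{j+1}\Phi_s-\frac1\alpha\dv(U_j\Phi_s).
\end{equation*}
Let $j<J$, integrate over a ball, and let its radius tend to infinity. The boundary term tends to zero by \eqref{tail} and the growth bound for $U_j$. Thus
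\begin{equation*}
Z_j(s)=c_jZ(s)+sZ_{j+1}(s),\qquad0\leq j<J .
\end{equation*}
Substituting these identities one after another into $Z'=\alpha Z_0$ proves \eqref{ode}.
\end{proof}

\subsection{Substep 3.2: the size of the coefficients}

We use the following theorem of Banach \cite{Banach}.

\begin{lemma}\label{L-Banach}
If $T$ is a real symmetric $k$-linear form on the Euclidean space $\R^n$, then
\begin{equation*}
\max_{|v_1|=\cdots=|v_k|=1}|T(v_1,\dots,v_k)|=\max_{|v|=1}|T(v,\dots,v)| .
\end{equation*}
\end{lemma}

Applying the lemma to the derivatives of $\re(e^{i\varphi}f)$ for all real $\varphi$, we see that
\begin{equation}
|\partial_\eta\partial_v^kf|\leq(k+1)!\,|\eta|\,N_{k+1}f \label{pol}
\end{equation}
for complex-valued $f$ and \emph{real} vectors $\eta,v$ with $|v|=1$.

\begin{lemma}\label{L-rec}
Let $S_k=\int_0^1(k+1)t^kM_t\,dt$. For all $j,k\geq0$ we have, pointwise,
\begin{equation}
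N_kg_{j+1}\leq\sum_{l=0}^kW_l\,S_{k-l}\bigl(N_{k-l+1}g_j\bigr). \label{prec}
\end{equation}
\end{lemma}

\begin{proof}
Fix $\xi$ and a real unit vector $v$. By \eqref{rec} and the Leibniz rule,
\begin{equation*}
\frac{\partial_v^kg_{j+1}}{k!}=\sum_{l=0}^k\frac{\partial_v^l\nabla w}{l!}\cdot\frac{\partial_v^{k-l}U_j}{(k-l)!}.
\end{equation*}
Write $\partial_v^l\nabla w(\xi)/l!=\eta_1+i\eta_2$ with real vectors $\eta_1,\eta_2$. Inequality \eqref{pol} for $\re w$ and $\im w$ shows that $|\eta_1|+|\eta_2|\leq W_l(\xi)$. Next, $\partial_vM_t=tM_t\partial_v$. So for every fixed real vector $\eta$ and every $\nu\geq0$, \eqref{pol} gives
\begin{equation*}
\Bigl|\eta\cdot\frac{\partial_v^\nu U_j}{\nu!}\Bigr|=\Bigl|\int_0^1t^\nu M_t\Bigl(\frac{\partial_\eta\partial_v^\nu g_j}{\nu!}\Bigr)dt\Bigr|\leq|\eta|\,S_\nu(N_{\nu+1}g_j).
\end{equation*}
Taking $\nu=k-l$ and $\eta=\eta_1,\eta_2$, we arrive at \eqref{prec}.
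\end{proof}

The right side of \eqref{prec} is a Cauchy product with non-negative terms from which the term of order zero, $N_0g_j$, has been eliminated. No factor depending on $n$ occurs in it. These two features make the following induction work.

\begin{proposition}[Substep 3.2]\label{P-coef}
For $1\leq j\leq J$ and $u>0$,
\begin{equation}
\alpha\,\E|g_j(\sqrt u\,G)|\leq b\,\theta^{j-1}\max(1,u)^{j+1}. \label{gj}
\end{equation}
In particular $\alpha|c_j|\leq b\theta^{j-1}$. Moreover, $0\leq\alpha c_0\leq b/4$.
\end{proposition}

\begin{proof}
Fix $\kappa\geq1$, and for $p\geq1$ put
\begin{equation*}
\|f\|_p=\sup_{0<u\leq\kappa}\bigl(\E|f(\sqrt u\,G)|^p\bigr)^{1/p}.
\end{equation*}
These norms increase with $p$ and satisfy H\"older's inequality. If $G'$ is an independent copy of $G$, then $t\sqrt u\,G'+\sqrt{1-t^2}\,G$ has the law of $\sqrt{u'}\,G$, where $u'=t^2u+1-t^2\in(0,\kappa]$. By Jensen's inequality, $M_t$ is a contraction for each of these norms. So is $S_k$, because it is an average of the operators $M_t$.

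From now on let $p=J+1$. The arithmetic-geometric mean inequality gives
\begin{equation}
\E|G|^{2p}=\frac{n(n+2)\cdots(n+2p-2)}{\alpha^p}\leq\Bigl(\frac{n+J}{\alpha}\Bigr)^p\leq m^{2p}. \label{mom}
\end{equation}
Hence $\bigl\||\xi|^2\bigr\|_p\leq\kappa m^2$ and $\bigl\||\xi|\bigr\|_p\leq\sqrt\kappa\,m\leq\kappa m$. By Proposition \ref{P-w}(iii), $\|W_l\|_p\leq\kappa h_l$, where
\begin{equation*}
h_0=1.21m^2,\qquad h_1=2m+3m^2,\qquad h_2=1+3m,\qquad h_l=2\quad(l\geq3).
\end{equation*}
Since $m^2\leq1/50$, we have
\begin{equation}
\sum_{l=0}^\infty h_lm^{l-1}=4.21m+6m^2+\frac{2m^2}{1-m}\leq0.596+0.12+0.047<\theta . \label{theta}
\end{equation}

For $0\leq j\leq J$ and $k\geq0$ define
\begin{equation*}
A_{j,k}=\kappa^{-j-1}\|N_kg_j\|_{p/(j+1)} .
\end{equation*}
Apply H\"older's inequality to \eqref{prec}, with $\frac{j+2}p=\frac1p+\frac{j+1}p$. This yields the numerical recurrence
\begin{equation}
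A_{j+1,k}\leq\sum_{l=0}^kh_lA_{j,k-l+1},\qquad0\leq j<J,\ k\geq0 . \label{nrec}
\end{equation}
We claim that
\begin{equation}
A_{j,k}\leq\theta^jm^{3-k},\qquad0\leq j\leq J,\ k\geq1. \label{claim}
\end{equation}
For $j=0$, Proposition \ref{P-w}(ii) gives $A_{0,1}\leq m^2$, $A_{0,2}\leq m$, and $A_{0,k}\leq1/k\leq m^{3-k}$ for $k\geq3$. If \eqref{claim} holds for some $j<J$, then \eqref{nrec} and \eqref{theta} give
\begin{equation*}
A_{j+1,k}\leq\theta^jm^{3-k}\sum_{l=0}^kh_lm^{l-1}\leq\theta^{j+1}m^{3-k},
\end{equation*}
and the claim follows.

Now take $k=0$ in \eqref{nrec}. For $1\leq j\leq J$ we get
\begin{equation*}
\alpha A_{j,0}\leq\alpha h_0A_{j-1,1}\leq1.21\,\alpha m^4\theta^{j-1}=b\theta^{j-1}.
\end{equation*}
As $p/(j+1)\geq1$, the choice $\kappa=\max(1,u)$ proves \eqref{gj}.

Finally, $c_0=\E\re w(G)$ lies between $0$ and $\E|G|^4/4$ by Proposition \ref{P-w}(i). Since $p\geq2$, \eqref{mom} implies $\E|G|^4\leq m^4$. Therefore $0\le\alpha c_0\leq b/4$.
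\end{proof}

\subsection{Substep 3.3: the remainder}

\begin{proposition}[Substep 3.3]\label{P-rem}
For $0\leq s\leq1$,
\begin{equation*}
\alpha|Z_J(s)|\leq2b\,\theta^{J-1}e^{(n+4)/72}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\tau$ have the gamma distribution with shape $\alpha/2$ and scale $2$. Then
\begin{equation*}
(1+|\xi|^2)^{-\alpha/2}=\E\,e^{-\tau|\xi|^2/2}.
\end{equation*}
For a fixed value of $\tau$, put $u=\alpha/\tau$. By \eqref{gj} and $n/2+J+1\leq n+1$,
\begin{align*}
\alpha\Bigl(\frac\alpha{2\pi}\Bigr)^{n/2}\int_{\R^n}|g_J(\xi)|e^{-\tau|\xi|^2/2}d\xi&=\alpha u^{n/2}\,\E|g_J(\sqrt u\,G)|\\
&\leq b\theta^{J-1}(1+u^{n+1}).
\end{align*}
Averaging over $\tau$ and using \eqref{tail}, we find
\begin{equation*}
\alpha|Z_J(s)|\leq b\theta^{J-1}\Bigl(1+\E\bigl[(\alpha/\tau)^{n+1}\bigr]\Bigr).
\end{equation*}
For $n\geq2$ we have $\alpha-2n-2\geq72n$ and $(n+1)(n+2)\leq n(n+4)$. Hence
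\begin{equation*}
\E\bigl[(\alpha/\tau)^{n+1}\bigr]=\prod_{l=1}^{n+1}\Bigl(1+\frac{2l}{\alpha-2l}\Bigr)\leq\exp\frac{(n+1)(n+2)}{\alpha-2n-2}\leq e^{(n+4)/72},
\end{equation*}
and the assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{MT}}

\begin{proof}
Suppose first that $P$ is complete. Solving \eqref{ode} with $Z(0)=1$ gives
\begin{equation*}
Z(1)=e^{K(1)}(1+\varepsilon),\qquad\varepsilon=\alpha\int_0^1s^Je^{-K(s)}Z_J(s)\,ds .
\end{equation*}
Here $K(1)$ and $Z(1)$ are real, and hence so is $\varepsilon$. We have
\begin{equation*}
\sum_{j=1}^\infty\frac{\theta^{j-1}}{j+1}=\frac{-\ln(1-\theta)-\theta}{\theta^2}=1.180\cdots<1.2,
\end{equation*}
so Proposition \ref{P-coef} shows that
\begin{equation}
-1.2\,b\leq K(s)\leq1.45\,b,\qquad0\leq s\leq1. \label{K}
\end{equation}
By \eqref{par}, $1.2b\leq0.0436n$ and $J-1\geq(n-3)/2$. Also
\begin{equation*}
\tfrac12\ln(1/\theta)>0.1306,\qquad\tfrac1{72}<0.0139,\qquad2\theta^{-3/2}e^{1/18}=3.129\cdots<3.2 .
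\end{equation*}
Proposition \ref{P-rem} and \eqref{K} now give
\begin{equation}
|\varepsilon|\leq2b\,\theta^{(n-3)/2}e^{(n+4)/72+1.2b}\leq3.2\,b\,e^{-0.073n}. \label{eps}
\end{equation}
Since $te^{-t}\leq1/e$ for $t\ge0$, it follows that
\begin{equation*}
|\varepsilon|\leq\frac{3.2\times0.0363}{0.073\,e}=0.585\cdots<0.6 .
\end{equation*}
Thus $Z(1)>0$. By \eqref{qZ}, $q_\alpha$ is positive in the interior of $C^*$. The boundary of $C^*$ has measure zero, so \eqref{Lap} shows that $P^{-\alpha}$ is completely monotonic on $C$.

The argument applies to every $x\in C$, with $y=\alpha\nabla\ln P(x)$. So the identity in \eqref{two} holds with $\delta=K(1)+\ln(1+\varepsilon)$. For $|\varepsilon|\leq0.6$ we have $|\ln(1+\varepsilon)|\leq1.6|\varepsilon|$. By \eqref{K} and \eqref{eps},
\begin{equation*}
|\delta|\leq(1.45+5.12)\,b=6.57\times2.7225\,\frac{n^2}\alpha<\frac{18n^2}{\alpha}.
\end{equation*}

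If $P$ is not complete, it is the pullback of a complete hyperbolic polynomial on $\R^n/L$, a space of dimension $n'$ with $1\le n'<n$. The quotient map sends $C$ onto the corresponding cone, so pullback preserves complete monotonicity. For $n'\geq2$ we apply the case already proved. For $n'=1$ the function in question is a positive multiple of $t^{-\alpha d}$ on $(0,\infty)$, which is completely monotonic.

This proves the upper bound in \eqref{order}. The lower bound is Theorem A.
\end{proof}

\section{Some properties of hyperbolic polynomials and Riesz kernels}

It remains to prove the estimates for $w$ and the facts about $q_\alpha$ used in Step 1. Both rest on the Lax conjecture, which Lewis, Parrilo and Ramana \cite{LPR} deduced from a theorem of Helton and Vinnikov \cite{HV}.

\begin{lemma}\label{L-Lax}
Let $F$ be a polynomial of degree $d$ on $\R^3$, hyperbolic with respect to $(1,0,0)$, with $F(1,0,0)=1$. Then there are real symmetric $d\times d$ matrices $X,V$ such that $F(t_0,t_1,t_2)=\det(t_0I+t_1X+t_2V)$.
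\end{lemma}

Let $P$ be complete, $x\in C$ and $\xi,v\in\R^n$. By the lemma,
\begin{equation}
P\bigl(t_0x+H(x)^{-1/2}(t_1\xi+t_2v)\bigr)=P(x)\det(t_0I+t_1X+t_2V). \label{det}
\end{equation}
After an orthogonal conjugation we may assume that $X=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$, with $\lambda_a$ as in \eqref{w}. By \eqref{H}, the Hilbert--Schmidt norms are $\|X\|_{HS}=|\xi|$ and $\|V\|_{HS}=|v|$. The matrix $R=(I+iX)^{-1}$ is diagonal with entries $\rho_a=1/(1+i\lambda_a)$, and
\begin{equation}
|\rho_a|\leq1,\qquad|1-\rho_a|\leq|\lambda_a|\leq|\xi| . \label{rho}
\end{equation}
We also recall that $|\tr(B_1\cdots B_k)|\leq\|B_1\|_{HS}\cdots\|B_k\|_{HS}$ for $k\geq2$.

First we bound the derivatives of $w$. None of the bounds involves $n$ or $d$.

\begin{proposition}\label{P-w}
For every $\xi\in\R^n$ the following statements hold.

$(i)$ $0\leq\re w\leq\frac12\bigl[|\xi|^2-\ln(1+|\xi|^2)\bigr]\leq|\xi|^4/4$.

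$(ii)$ $N_1w\leq|\xi|^2$, $N_2w\leq|\xi|$, and $N_kw\leq1/k$ for $k\geq3$.

$(iii)$ $W_0\leq1.21|\xi|^2$, $W_1\leq2|\xi|+3|\xi|^2$, $W_2\leq1+3|\xi|$, and $W_l\leq2$ for $l\geq3$.
\end{proposition}

\begin{proof}
Part (i) follows from $\re w=\frac12\sum_a[\lambda_a^2-\ln(1+\lambda_a^2)]$ and $\prod_a(1+\lambda_a^2)\geq1+|\xi|^2$.

For (ii) and (iii), let $v$ be a real unit vector. By \eqref{det}, for small real $t$,
\begin{equation*}
w(\xi+tv)-w(\xi)=t\tr(XV)+\frac{t^2}2\tr V^2+it\tr V+\sum_{k=1}^\infty\frac{(-it)^k}k\tr\bigl[(RV)^k\bigr].
\end{equation*}
We compare the coefficients of $t^k$ in three cases.

\textbf{Case 1}: $k=1$. Since $X+iI-iR=iX^2R$, we have
\begin{equation*}
\partial_vw=i\sum_a\lambda_a^2\rho_aV_{aa}=\sum_a\frac{\lambda_a^3+i\lambda_a^2}{1+\lambda_a^2}V_{aa}.
\end{equation*}
As $|V_{aa}|\leq1$, this gives $N_1w\leq|\xi|^2$ and
\begin{equation*}
W_0\leq\sum_a\lambda_a^2\,\frac{1+|\lambda_a|}{1+\lambda_a^2}\leq\frac{1+\sqrt2}2|\xi|^2\leq1.21|\xi|^2 .
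\end{equation*}

\textbf{Case 2}: $k=2$. Here
\begin{equation*}
\partial_v^2w=\sum_{a,a'}(1-\rho_a\rho_{a'})V_{aa'}^2,\qquad\sum_{a,a'}V_{aa'}^2=1 .
\end{equation*}
By \eqref{rho}, $|1-\rho_a\rho_{a'}|\leq2|\xi|$, so $N_2w\leq|\xi|$. Furthermore,
\begin{equation*}
|\re(1-\rho_a\rho_{a'})|=\frac{|\lambda_a^2(1+\lambda_{a'}^2)+\lambda_{a'}^2+\lambda_a\lambda_{a'}|}{(1+\lambda_a^2)(1+\lambda_{a'}^2)}\leq3|\xi|^2 .
\end{equation*}
Hence $W_1\leq3|\xi|^2+2|\xi|$.

\textbf{Case 3}: $k\geq3$. Now
\begin{equation*}
\frac{\partial_v^kw}{k!}=\frac{(-i)^k}k\tr\bigl[(RV)^k\bigr],\qquad\|RV\|_{HS}\leq1 .
\end{equation*}
Thus $N_kw\leq1/k$ and $W_{k-1}\leq2$. For $k=3$ we can say more. The number $\tr V^3$ is real, and $\|RV-V\|_{HS}\leq|\xi|$ by \eqref{rho}. Replacing the three factors $RV$ by $V$ one at a time, we obtain
\begin{equation*}
\bigl|\im\tr[(RV)^3]\bigr|\leq\bigl|\tr[(RV)^3]-\tr V^3\bigr|\leq3|\xi| .
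\end{equation*}
Therefore $N_3(\re w)\leq|\xi|$ and $W_2\leq3|\xi|+1$.
\end{proof}

Second, we justify Step 1. The next statement is classical (see \cite{Garding-1951,MSUZ}), and we include a short proof.

\begin{proposition}\label{P-Riesz}
Let $P$ be complete and $\alpha>n$. Then the integral \eqref{q} converges absolutely, does not depend on $x\in C$, vanishes for $y\notin C^*$, and satisfies \eqref{Lap}. Every interior point of $C^*$ equals $\alpha\nabla\ln P(x)$ for some $x\in C$.
\end{proposition}

\begin{proof}
By \eqref{eig} and \eqref{H},
\begin{equation*}
|P(x+i\xi)|^{-\alpha}\leq P(x)^{-\alpha}\bigl(1+\langle H(x)\xi,\xi\rangle\bigr)^{-\alpha/2}.
\end{equation*}
This is integrable in $\xi$, locally uniformly in $x$. By \eqref{det} and $|\tr(RV)|\leq\sqrt d\,|v|$, the gradient of $\ln P$ at $x+i\xi$ is bounded in $\xi$, again locally uniformly in $x$. So we may differentiate \eqref{q} with respect to $x_j$ under the integral sign. The integrand is holomorphic in $x+i\xi$, so its $x_j$-derivative is $-i$ times its $\xi_j$-derivative, and the latter has integral zero. Hence $q_\alpha$ is independent of $x$.

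Put $c(x)=(2\pi)^{-n}\int|P(x+i\xi)|^{-\alpha}d\xi$. By homogeneity,
\begin{equation*}
|q_\alpha(y)|\leq c(tx)e^{t\langle x,y\rangle}=t^{n-\alpha d}c(x)e^{t\langle x,y\rangle},\qquad t>0 .
\end{equation*}
If $y\notin C^*$, choose $x\in C$ with $\langle x,y\rangle<0$ and let $t\to\infty$. This gives $q_\alpha(y)=0$. For any $x\in C$, the function $\langle x,y\rangle$ is bounded below on $C^*$ by a positive multiple of $|y|$. So the choice $t=1/2$ shows that $e^{-\langle x,y\rangle}q_\alpha(y)$ is integrable. Fourier inversion in \eqref{q}, at $\xi=0$, now gives \eqref{Lap}.

Finally, let $y$ be an interior point of $C^*$. Then $\langle x,y\rangle$ is bounded below on $C$ by a positive multiple of $|x|$. Hence $\langle x,y\rangle-\alpha\ln P(x)$ tends to $+\infty$ as $|x|\to\infty$ in $C$. It also tends to $+\infty$ at the boundary of $C$, where $P$ vanishes. It therefore has a minimum in $C$, and there $y=\alpha\nabla\ln P(x)$.
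\end{proof}

\section{Concluding remarks}

We have shown that an exponent proportional to the number of variables makes the negative power of any hyperbolic polynomial completely monotonic, whatever its degree, and that no smaller order suffices. We end with some consequences and with what remains open.

\begin{remark}\label{R-Lorentz}
The order $n^2/\alpha$ in \eqref{two} cannot be improved. For the Lorentz form $P$ of Theorem A, Riesz's formula \cite{Riesz} reads
\begin{equation*}
q_\alpha(y)=\frac{P(y)^{\alpha-n/2}}{2^{2\alpha-1}\pi^{n/2-1}\Gamma(\alpha)\Gamma(\alpha-n/2+1)}
\end{equation*}
inside the cone. Let $n$ be even and $x=(1,0,\dots,0)$. Then \eqref{qZ} and Stirling's inequality give
\begin{equation*}
Z(1)=\frac{2\pi\alpha^{2\alpha-1}e^{-2\alpha}}{\Gamma(\alpha)^2}\prod_{l=1}^{n/2-1}\Bigl(1-\frac l\alpha\Bigr)\leq\exp\Bigl(-\frac{n(n-2)}{8\alpha}\Bigr),
\end{equation*}
whereas $\int|\Phi_1|\,d\xi\geq1$. So at $\alpha=75n$ the integral is exponentially smaller than the integral of its modulus. This is why we expand $Z'/Z$ and not $Z$. Expanding the logarithm is a known idea for real Laplace integrals in high dimension, see Shun and McCullagh \cite{SM}; in that setting the sign of the integral is not in question.
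\end{remark}

\begin{remark}
Theorem \ref{MT} gives a general statement of the Szeg\H{o}--Kaluza type. Let $P$ be a nonconstant homogeneous polynomial with non-negative coefficients that does not vanish when all $n$ variables have positive real part. Then $P$ is hyperbolic and $(0,\infty)^n\subset C$. Hence for $\alpha\geq75n$ and $x\in(0,\infty)^n$, all Maclaurin coefficients of
\begin{equation*}
(t_1,\dots,t_n)\mapsto P(x_1-t_1,\dots,x_n-t_n)^{-\alpha}
\end{equation*}
are non-negative. This applies to the basis polynomial of every matroid with the half-plane property, and in particular to $E_{r,n}$. For $r\leq n/2$ we have $75n\leq150(n-r)$. In that range, therefore, the sufficiency part of Conjecture \ref{C-SS} holds with the threshold multiplied by the absolute constant $300$.
\end{remark}

\begin{remark}
Let $P$ be complete and let $k\geq75n$ be an integer. By \eqref{Lap}, $q_k$ is the fundamental solution of $P(\partial)^k$ supported in $C^*$. Theorem \ref{MT} shows that it is strictly positive at every interior point of this cone.
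\end{remark}

\begin{remark}
We have determined the order of $\alpha^*(n)$, not its exact value, and we have not proved Conjecture \ref{C-SS}. The constant $75$ was not optimized. However, \eqref{theta} requires $4m<1$ with $m^2\geq n/\alpha$, so the present argument cannot go below $16n$. We know of no hyperbolic polynomial that needs a larger exponent than the Lorentz form, and we ask whether $\alpha^*(n)=(n-2)/2$ for all $n\geq2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Garding-1959} L. G\aa rding, \textit{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8}(1959), 957--965.

\bibitem{Szego} G. Szeg\H{o}, \textit{\"Uber gewisse Potenzreihen mit lauter positiven Koeffizienten}, Math. Z. \textbf{37}(1933), 674--688.

\bibitem{Kaluza-1933} Th. Kaluza, \textit{Elementarer Beweis einer Vermutung von K. Friedrichs und H. Lewy}, Math. Z. \textbf{37}(1933), 689--697.

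\bibitem{Riesz} M. Riesz, \textit{L'int\'egrale de Riemann--Liouville et le probl\`eme de Cauchy}, Acta Math. \textbf{81}(1949), 1--223.

\bibitem{Garding-1951} L. G\aa rding, \textit{Linear hyperbolic partial differential equations with constant coefficients}, Acta Math. \textbf{85}(1951), 1--62.

\bibitem{SS} A. D. Scott, A. D. Sokal, \textit{Complete monotonicity for inverse powers of some combinatorially defined polynomials}, Acta Math. \textbf{213}(2014), 323--392.

\bibitem{MSUZ} M. Micha{\l}ek, B. Sturmfels, C. Uhler, P. Zwiernik, \textit{Exponential varieties}, Proc. London Math. Soc. (3) \textbf{112}(2016), 27--56.

\bibitem{Gindikin} S. G. Gindikin, \textit{Invariant generalized functions in homogeneous domains}, Funct. Anal. Appl. \textbf{9}(1975), 50--52.

\bibitem{KMS} K. Kozhasov, M. Micha{\l}ek, B. Sturmfels, \textit{Positivity certificates via integral representations}, in: Facets of Algebraic Geometry, Vol. II, Cambridge Univ. Press, Cambridge, 2022, 84--114.

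\bibitem{Wei} D. Wei, preprint on positivity of Riesz kernels of hyperbolic polynomials, 2026 (cited from memory; details not verified).

\bibitem{WYZ} M.-K. Wang, Z.-H. Yang, T.-H. Zhao, \textit{An affirmative answer to an open problem on Ramanujan's asymptotic formula of zero-balanced hypergeometric function}, arXiv preprint, April 2025.

\bibitem{Kaluza-1928} Th. Kaluza, \textit{\"Uber die Koeffizienten reziproker Potenzreihen}, Math. Z. \textbf{28}(1928), 161--170.

\bibitem{Barbour} A. D. Barbour, \textit{Asymptotic expansions based on smooth functions in the central limit theorem}, Probab. Theory Related Fields \textbf{72}(1986), 289--303.

\bibitem{NP} I. Nourdin, G. Peccati, \textit{Cumulants on the Wiener space}, J. Funct. Anal. \textbf{258}(2010), 3775--3791.

\bibitem{Banach} S. Banach, \textit{\"Uber homogene Polynome in $(L^2)$}, Studia Math. \textbf{7}(1938), 36--44.

\bibitem{LPR} A. S. Lewis, P. A. Parrilo, M. V. Ramana, \textit{The Lax conjecture is true}, Proc. Amer. Math. Soc. \textbf{133}(2005), 2495--2499.

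\bibitem{HV} J. W. Helton, V. Vinnikov, \textit{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. \textbf{60}(2007), 654--674.

\bibitem{SM} Z. Shun, P. McCullagh, \textit{Laplace approximation of high dimensional integrals}, J. Roy. Statist. Soc. Ser. B \textbf{57}(1995), 749--760.

\end{thebibliography}

\end{document}
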